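\documentclass[oneside,english,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{Exact Derrida plots and basins of attraction of Boolean networks evolved for robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simulations, Boolean networks evolved for dynamical robustness can look frozen, critical and chaotic at once. We prove this for large networks by solving the stationary ensemble of an adaptive walk, in which single-node perturbations of a fixed point must disappear within a mean time $T$. We obtain the ordinary, generalized and modified Derrida plots exactly, and show that the two-step plot lies strictly below the iterated Derrida map. For every $T\ge2$ there is a connectivity at which the Derrida slope exceeds 1, the slope at the attractor equals 1, and the fixed point attracts almost all states. The basin stays this large when both slopes slightly exceed 1, and chaos appears at higher connectivity through a jump of the order parameter. Selection against single flips also protects the fixed point against every perturbation of a small but nonvanishing fraction of the nodes.
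\end{abstract}
\maketitle

\section{Introduction}

Boolean networks describe systems of interacting on/off elements, such as genes that regulate each other \cite{kauffman}. Random Boolean networks (RBNs) are called frozen, critical or chaotic according to whether a small perturbation shrinks, keeps its size or grows in one time step. The growth factor is the initial slope of the Derrida plot. It can be calculated in the annealed approximation \cite{pomeau}, which is exact at fixed times when the network size tends to infinity \cite{weisbuch,hilhorst,mozeika}. The theory has been extended to general distributions of update functions \cite{seshadhri} and to prescribed locally treelike topologies \cite{pomerance}, and it has been related to the statistics of fixed points \cite{marcus}.

Much less is known about networks shaped by selection. Szejka and Drossel \cite{szejka} selected networks for recovery from single flips, and found very large basins of attraction at connectivities typical of chaos. Sevim and Rikvold \cite{sevim} also found robustness together with chaotic features. Fretter, Szejka and Drossel \cite{fretter} examined networks of up to 90 nodes whose mean recovery time had to be at most two steps. The Derrida slope was larger than 1, the slope measured on the attractor was close to 1, and one short attractor dominated state space. The two-step Derrida plot fell below the iterated one-step plot. They concluded that the three classes are inadequate for evolved networks.

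Later numerical work confirmed that the two slopes can differ \cite{villani}, and that short-time measures can misjudge biological models \cite{park}. The closest analytical work that we know is that of Peixoto \cite{peixoto}, who treated evolved networks as a statistical ensemble, for majority functions selected against noise. To our knowledge, the observations of \cite{fretter} have not been derived from the selection criterion, nor shown to survive in large networks.

Here we do both, for attractors that are fixed points. Section \ref{rbn} introduces the random networks and the three kinds of plots. In section \ref{evolved} we determine the structure produced by selection and calculate the plots. Section \ref{basin} deals with the basin of attraction, and proves that features of all three phases occur in the same network.

\section{RBNs}
\label{rbn}

There are $N$ nodes with values 0 or 1, updated in parallel. Each ordered pair $(j,i)$, including $j=i$, is independently a link $j\to i$ with probability $K/N$. The update function $F_i$ is drawn uniformly from all Boolean functions of the inputs of $i$. We write $c=K/2$.

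Start one copy of a network in a uniformly random state, and a second copy in the same state with $\lfloor hN\rfloor$ random nodes flipped. The \emph{generalized Derrida plot} $f_\tau(h)$ is the mean fraction of nodes at which the copies differ after $\tau$ steps. The \emph{Derrida plot} is $f=f_1$. The \emph{modified Derrida plot} $f^*$ is the one-step plot with the first copy on the attractor \cite{fretter}. We denote by $\lambda$ and $\lambda^*$ the initial slopes of the limits of $f$ and $f^*$ for $N\to\infty$. For RBNs, the limit of $f$ is $(1-e^{-Kh})/2$, that of $f_\tau$ is its $\tau$th iterate, and $\lambda=K/2$.

Now require a given state to be a fixed point. After relabelling the values of each node, this is the zero state, and we call a node \emph{perturbed} if its value is 1. We regard $F_i$ as a function of the set $A$ of perturbed inputs, so that $F_i(\emptyset)=0$. A link $j\to i$ is \emph{sensitive} if $F_i(\{j\})=1$.

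The resulting distribution $\PP$ of networks $G$ is as follows. Each pair is independently a sensitive link with probability $c/N$, an insensitive link with probability $c/N$, and otherwise no link. The values $F_i(A)$ with $|A|\ge2$ are independent fair bits. We draw these bits for all sets $A$ of at least two nodes, so that the functions remain defined when links are deleted.

\section{Networks evolved for robustness}
\label{evolved}

\subsection{The stationary ensemble of the adaptive walk}

Let $R_j\ge1$ be the number of updates needed to regain the fixed point after flipping node $j$, with $R_j=\infty$ if this never happens. The plateau of maximum fitness is
\[
\Omega=\Big\{\sum_jR_j\le TN\Big\}.
\]
The criterion of \cite{fretter} is $T=2$. Throughout, $T>1$ and $K\ge2$ are fixed.

In a mutation, each node independently redraws its inputs and its function from the RBN distribution, with some probability in $(0,1)$ such as $1/N$. The mutation is accepted if the network keeps the fixed point and stays in $\Omega$. This walk satisfies detailed balance with respect to $\PP(\cdot\mid\Omega)$, and all transitions within $\Omega$ are possible. It therefore converges to $\PP(\cdot\mid\Omega)$, and by an \emph{evolved network} we mean a sample from this distribution. The parameter $K$ describes the mutations; selection changes the actual numbers of inputs.

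Below, ``whp'' means with probability tending to 1 as $N\to\infty$. The letter $C$ denotes constants independent of $N$, which may change from line to line, and all estimates are for large $N$. Walks follow the direction of the links, and paths are walks without repeated nodes.

\subsection{General properties of evolved networks}

Let $\mathcal W_T$ be the set of probability distributions $w=(w_1,w_2,\dots)$ with $\sum_r rw_r\le T$. With $0\ln0=0$, define
\begin{equation}
\Phi(w)=-\frac c2\Big(1+\sum_rw_r^2\Big)-\sum_rw_r\ln w_r+\sum_rw_{r+1}\ln\big(1-e^{-cw_r}\big).
\label{Phi}
\end{equation}

\begin{theorem}\label{structure}
The function $\Phi$ has a unique maximizer $w$ on $\mathcal W_T$, and $N^{-1}\ln\PP(\Omega)\to\Phi(w)$. In an evolved network, the fraction of nodes with $R_j=r$ converges in probability to $w_r$.
\end{theorem}

We first study the maximizer, then solve an ensemble in which perturbations do not interact, and finally control the interactions. For $r\ge1$ we use the abbreviations
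\begin{equation}
v_r=cw_r,\quad s_r=\sum_{k>r}w_k,\quad \theta_r=\frac{v_{r+1}}{e^{v_r}-1},\quad
\omega_r=\theta_r+v_{r+1}=\theta_re^{v_r},\quad \kappa_r=\theta_r+cs_r ,
\label{abbr}
\end{equation}
and we put $\omega_0=v_1$ and $\kappa_0=c$.

\begin{lemma}\label{variational}
The maximizer exists, is unique, and has all $w_r>0$. It satisfies $\partial\Phi/\partial w_r=\alpha+\beta r$ with constants $\alpha$ and $\beta>0$. Moreover, $\sum_r rw_r=T$ and $\kappa_0>\kappa_1>\kappa_2>\cdots$.
\end{lemma}

\begin{proof}
The set $\mathcal W_T$ is compact in $\ell^1$, and the entropy is continuous on it because the mean is bounded. The last sum in (\ref{Phi}) has nonpositive upper semicontinuous terms. Thus $\Phi$ is upper semicontinuous and attains its maximum.

The last two sums combine to $\sum_rw_r\ln(\phi_{r-1}/w_r)$, where $\phi_0=1$ and $\phi_r=1-e^{-cw_r}$. The function $y\ln(\phi/y)$ is jointly concave and nondecreasing in $\phi$, and $\phi_r$ is concave. The quadratic term therefore makes $\Phi$ strictly concave, which gives uniqueness.

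Since $\Phi(w)$ is finite, $w_r=0$ implies $w_{r+1}=0$. Suppose that the support were $\{1,\dots,k\}$. Mix in, with weight $\epsilon$, an element of $\mathcal W_T$ with support $\{1,k+1\}$. This gains an entropy of order $\epsilon\ln(1/\epsilon)$ at a cost $O(\epsilon)$, which is impossible. Hence all $w_r>0$.

Variations of finitely many entries that preserve the mass and the mean now give
\[
\partial\Phi/\partial w_r=\theta_r-v_r-\ln\omega_{r-1}+\ln c-1=\alpha+\beta r .
\]
Here $\beta\ge0$, since mass may be moved from $r=2$ to $r=1$. Put $\Delta_r=\kappa_r-\kappa_{r-1}=\theta_r-\omega_{r-1}$. Subtracting consecutive equations yields
\begin{equation}
\Delta_r=\omega_{r-1}\big(e^{\Delta_{r+1}-\beta}-1\big),\qquad r\ge1.
\label{Delta}
\end{equation}
Suppose that some $\Delta_r\ge0$. If $\beta>0$, all later differences are at least $\beta$. If $\beta=0$, all differences are nonnegative. In both cases $\kappa_r\ge c\ge1$ for large $r$, so that $v_{r+1}\ge\theta_rv_r\ge(1-s_r)v_r$. As $\sum_r s_r<\infty$, this contradicts $v_r\to0$. Hence all $\Delta_r<0$.

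If $\beta=0$, equation (\ref{Delta}) then gives $|\Delta_r|\le\omega_{r-1}|\Delta_{r+1}|$. With $\omega_r\le e^{v_r}v_{r+1}/v_r$ and $|\Delta_r|\le c$, we obtain $|\Delta_2|\le ce^cv_r/v_1\to0$, a contradiction. Thus $\beta>0$, and the constraint on the mean is saturated.
\end{proof}

The \emph{level} $L_j$ is the number of nodes on the longest sensitive walk starting at $j$, and is infinite if a sensitive cycle can be reached. Let
\[
\LL(G)=\sum_jL_j,\qquad Z(u)=\PP(\LL\le u),\qquad \Lambda=\{\LL\le TN\}.
\]
Sorting nodes into levels is a standard tool for acyclic digraphs \cite{mckay}; see \cite{dovgal} for sparse acyclic digraphs without a constraint on $\LL$.

\begin{lemma}\label{levels}
We have $N^{-1}\ln\PP(\Lambda)\to\Phi(w)$. Given $\Lambda$, the fraction of nodes of level $r$ converges in probability to $w_r$. There is $b>0$ such that $Z(TN-\sigma)\le Ce^{-b\sigma}\PP(\Lambda)$ for all $\sigma\ge0$.
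\end{lemma}

\begin{proof}
An assignment of finite levels is correct exactly when no sensitive link leads to the same or a higher level, and every node of level $r+1\ge2$ has a sensitive link to level $r$. With $q=1-c/N$, the level sizes $n=(n_r)$ therefore have probability
\begin{equation}
\frac{N!}{\prod_rn_r!}\;q^{(N^2+\sum_rn_r^2)/2}\prod_r(1-q^{n_r})^{n_{r+1}}\le Ce^{N\Phi(n/N)} .
\label{profile}
\end{equation}

Let $u_N/N\to T$. A sequence $n$ with $\sum_r rn_r\le u_N$ is a partition of an integer not exceeding $u_N$, so there are $e^{O(\sqrt N)}$ such sequences. By compactness and upper semicontinuity, (\ref{profile}) bounds the exponential rate of $Z(u_N)$ by $\Phi(w)$. The rate is strictly smaller if $n/N$ is kept outside a neighbourhood of $w$.

For the lower bound, move the mass of $w$ beyond level $k$ to level 1. The resulting distribution has finite support and mean less than $T$, and its value of $\Phi$ tends to $\Phi(w)$ as $k\to\infty$. Stirling's formula in (\ref{profile}) gives the matching rate. Consequently $n/N\to w$ in probability given $\LL\le u_N$.

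Replacing $(n_1,n_2)$ by $(n_1-1,n_2+1)$ raises $\LL$ by 1. When $n/N\to w$, it multiplies the probability in (\ref{profile}) by a factor tending to $\exp(\partial_2\Phi-\partial_1\Phi)=e^\beta$. Thus $\liminf Z(u_N+1)/Z(u_N)\ge e^\beta$ for every sequence with $u_N/N\to T$. It follows that, for some $\epsilon>0$ and all large $N$, $Z(u+1)\ge e^{\beta/2}Z(u)$ throughout $(T-\epsilon)N\le u\le TN$. Hence
\[
Z(TN-\sigma)\le Ce^{-(\beta/2)\min(\sigma,\epsilon N)}\PP(\Lambda).
\]
The left side vanishes for $\sigma>TN$, so the last claim follows.
\end{proof}

For a set $B$ of nodes, let $G_B$ be the network with all links touching $B$ deleted. For fixed $B$, it is distributed as $G$ conditioned on $B$ being isolated, which has probability at least $e^{-3K|B|}$. Thus, for every event $\mathcal A$,
\begin{equation}
\PP(G_B\in\mathcal A)\le e^{3K|B|}\PP(\mathcal A).
\label{isolate}
\end{equation}
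Let $J$ be a fixed digraph with nonempty node set $B$ and $\|J\|$ links. The event $J\subset G$ is independent of $G_B$, so Lemma \ref{levels} gives
\begin{equation}
\PP\big(J\subset G,\ \LL(G_B)\le TN-\sigma\big)\le (K/N)^{\|J\|}\,C^{|B|}e^{-b\sigma}\,\PP(\Lambda).
\label{cost}
\end{equation}

Return times and levels need not agree. Two branches of a perturbation can meet and cancel, and selection might exploit this. The next lemma shows that such effects can be removed by isolating a bounded number of nodes.

\begin{lemma}\label{transfer}
We have $C^{-1}\le\PP(\Omega)/\PP(\Lambda)\le C$. For each $G\in\Omega$ there is a set $B$ with $L_j(G_B)\le R_j$ for all $j$, such that:
\begin{enumerate}
\item[(a)] $|B|$ is bounded in probability given $\Omega$;
\item[(b)] if $\PP(\mathcal A\mid\Lambda)\to0$, then $\PP(G_B\in\mathcal A\mid\Omega)\to0$;
\item[(c)] if $\mathcal C$ is a property of the set of links that is preserved by adding links, and $\PP(\mathcal C)\to0$, then $\PP(\mathcal C\mid\Omega)\to0$.
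\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Lower bound on $\PP(\Omega)$.} Condition on $\Lambda$. Call $(i,j,j')$ a collision if $j\ne j'$ are inputs of $i$ and are the ends of sensitive paths, possibly of length zero, from a common node. The paths can be chosen disjoint apart from their first node. Let them have $n$ nodes in total.

Together with the two links to $i$, they form a graph with at most $n+1$ nodes and at least as many links as nodes. There are at most $n(n+1)$ possible shapes. One path has at least $n/2$ nodes, so isolating the nodes of this graph lowers $\LL$ by at least $n(n-2)/8$. By (\ref{cost}), the expected number of collisions is at most $\sum_nC^ne^{-bn(n-2)/8}<\infty$.

With probability at least $1/2$ there are therefore at most $C$ collisions. In that case only boundedly many bits $F_i(A)$, $|A|\ge2$, have the property that each pair in $A$ forms a collision with $i$. With probability bounded away from zero, all these bits vanish. Then, by induction, a node perturbed $t$ steps after flipping $j$ is the end of a sensitive walk of length $t$ from $j$. Hence $R_j\le L_j$ for all $j$, and $\PP(\Omega\mid\Lambda)\ge C^{-1}$.

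\emph{Construction of $B$.} Let $G\in\Omega$. Call a sensitive path $j_0\to\dots\to j_\ell$ \emph{doubled} if $G$ contains another walk of length $\ell$, with links of either kind, from $j_0$ to $j_\ell$. If the path is not doubled, flipping $j_0$ perturbs $j_t$ at time $t$ for every $t\le\ell$. Indeed, a second perturbed input of $j_t$ at time $t-1$ would supply another walk. Thus $R_{j_0}\ge\ell+1$.

Build a subgraph $J$, starting from the empty graph. As long as some doubled sensitive path avoids the nodes of $J$, add a shortest such path together with a second walk. Afterwards, as long as some sensitive cycle avoids the nodes of $J$, add that cycle. Let $B$ be the final node set. Then $G_B$ has no sensitive cycle, and none of its sensitive paths is doubled in $G$. Hence $L_j(G_B)\le R_j$, with $L_j(G_B)=1$ on $B$.

Consider a step whose sensitive path or cycle has length $\ell$. It adds between $\ell$ and $2\ell$ nodes. The proper subpaths of this path or cycle are not doubled, so the sum of $R_j-1$ over its nodes is at least $\ell(\ell-1)/2$. These node sets are disjoint for different steps, and therefore
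\begin{equation}
\LL(G_B)\le TN-\sum_{\rm steps}\ell(\ell-1)/2 .
\label{gain}
\end{equation}

By a circuit we mean a cycle when directions are ignored, including loops and pairs of opposite links. Each step creates a circuit of length at most $2\ell$ through a new link of its sensitive path or cycle. For a doubled path, take a link that the second walk does not use. A connected component of $J$ with $n$ nodes and $n-1+\rho$ links has $\rho$ independent circuits, and so arises from between 1 and $\rho$ steps. By the Cauchy--Schwarz inequality, it contributes at least $n^2/(8\rho)-n/2$ to the sum in (\ref{gain}).

\emph{Small $B$.} Choosing the nodes, an oriented spanning tree and $\rho$ further links shows that there are at most $(2eN)^n(en^2/\rho)^\rho$ possible components with given $n$ and $\rho$. The bound obtained from (\ref{cost}) and (\ref{gain}) factorizes over components. The total weight of the components with given $n$ and $\rho$ is at most
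\[
NC^n\Big(\frac{Cn^2}{\rho N}\Big)^{\rho}e^{-bn^2/(8\rho)}
=Ne^{-n}\Big[\frac nN\,Cy\,(eC)^ye^{-by^2/8}\Big]^\rho
\le Ne^{-n}\Big(\frac{C_1n}N\Big)^\rho ,
\]
where $y=n/\rho$ and $C_1$ is a constant. Put $\epsilon=1/(2C_1)$. For $n\le\epsilon N$, the sum over $\rho\ge1$ is at most $2C_1ne^{-n}$. Summing over all collections of components gives
\begin{equation}
\EE\big[e^{|B|/2};\ \Omega,\ |B|\le\epsilon N\big]\le\exp\Big(2C_1\sum_nne^{-n/2}\Big)\PP(\Lambda).
\label{small}
\end{equation}

\emph{Large $B$.} Let $\ell_0=\lceil8T/\epsilon\rceil$. By (\ref{gain}), the steps with $\ell>\ell_0$ add at most $\epsilon N/2$ nodes. If $|B|>\epsilon N$, there are thus at least $\epsilon N/(4\ell_0)$ other steps. At least that many nodes then lie on circuits of length at most $2\ell_0$. We show that this has probability at most $e^{-MN}$ for any fixed $M$.

A given set of at most $\epsilon''N$ nodes touches more than $\epsilon'N$ links with probability at most $(2eK\epsilon''/\epsilon')^{\epsilon'N}$. For any $\epsilon'>0$, this is less than $2^{-N}e^{-2MN}$ if $\epsilon''$ is small enough. Take a union bound over sets, and apply the result $2\ell_0$ times. We obtain $\epsilon_0>0$ such that, except with probability $O(e^{-2MN})$, every set of at most $\epsilon_0N$ nodes has fewer than $\epsilon N/(4\ell_0)$ nodes within distance $2\ell_0$.

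A maximal disjoint family of the short circuits meets all of them, and must then have at least $k=\lceil\epsilon_0N/(2\ell_0)\rceil$ members. The expected number of short circuits is bounded, so $k$ disjoint ones occur with probability at most $C^k/k!$. This proves the claim.

Since $\PP(\Lambda)\ge e^{-CN}$, we have $\PP(\Omega,\ |B|>\epsilon N)=o(\PP(\Lambda))$. Together with (\ref{small}) and the lower bound, this gives $\PP(\Omega)\le C\PP(\Lambda)$ and (a).

\emph{Statements (b) and (c).} Fix $n_0$. Let $W$ count the subgraphs of $G$ with at most $n_0$ nodes in which every component contains a circuit, including the empty subgraph. Such a graph, and also the union of two of them, has at least as many links as nodes. Hence $\EE W^2=O(1)$. Summing over $J$ and using (\ref{isolate}), we find
\[
\PP(\Omega,\ |B|\le n_0,\ G_B\in\mathcal A)\le e^{3Kn_0}\,\EE W\;\PP(\mathcal A\cap\Lambda).
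\]
For (c) we use the Harris inequality \cite{harris}: under a product measure on totally ordered coordinates, an increasing and a decreasing event are negatively correlated. Order the states of a pair as absent, insensitive, sensitive. For fixed $J$, the event $\{J\subset G\}\cap\mathcal C$ is increasing and $\{G_B\in\Lambda\}$ is decreasing. Hence
\[
\PP(\Omega,\ |B|\le n_0,\ \mathcal C)\le e^{3Kn_0}\,\EE[W;\mathcal C]\,\PP(\Lambda)\le C\,\PP(\mathcal C)^{1/2}\,\PP(\Lambda).
\]
Divide both estimates by $\PP(\Omega)$, let $N\to\infty$, and then let $n_0\to\infty$ using (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Only the statement on return times remains. By Lemmas \ref{levels} and \ref{transfer}(b), the level distribution of $G_B$ tends to $w$, which has mean $T$. Thus $\LL(G_B)\ge(T-o(1))N$ whp. Since $R_j\ge L_j(G_B)$ and $\sum_jR_j\le TN$, we have $R_j=L_j(G_B)$ for all but $o(N)$ nodes.
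\end{proof}

\subsection{Derrida plots of evolved networks}

A single Hamming distance does not determine the dynamics of an evolved network. One has to resolve it by levels, and also to follow the distance from the fixed point. For a bounded sequence $u=(u_1,u_2,\dots)$ and $r\ge0$, put
\[
\bar u=\sum_kw_ku_k,\qquad x_r[u]=\omega_ru_{r+1}+\sum_{k\ge r+2}v_ku_k ,
\]
so that $x_0[u]=c\bar u$ and $x_r[1]=\kappa_r$. Let $p_r[u]=c\bar u+x_r[u]$ and $m_r[u]=c\bar u-x_r[u]$.

\begin{theorem}\label{plots}
Start from $d_r(0)=1/2$ and $H_r(0)=h$ for all $r\ge1$, and iterate
\begin{align}
1-2d_r(t+1)&=e^{-p_r[d]}\big(1+m_r[d]\big),\label{drec}\\
1-2H_r(t+1)&=e^{-p_r[H]}+e^{-p_r[d]-p_r[H]/2}\big(m_r[H]+\tfrac14m_r[H]^2\big),\label{hrec}
\end{align}
with the right sides evaluated at time $t$. For an evolved network and fixed $\tau$, the generalized Derrida plot converges in probability to $f_\tau(h)=\bar H(\tau)$, and the mean fraction of perturbed nodes to $\bar d(\tau)$. The modified plot converges to
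\begin{equation}
f^*(h)=\frac12\sum_rw_r\Big[1-e^{-(c+\kappa_r)h}\big(1+(c-\kappa_r)h\big)\Big].
\label{modified}
\end{equation}
The initial slopes are
\begin{equation}
\lambda^*=\sum_rw_r\kappa_r,\qquad
\lambda=\lambda^*+\frac12\sum_rw_r(c-\kappa_r)\big(1-e^{-(c+\kappa_r)/2}\big),
\label{slopes}
\end{equation}
and satisfy $\lambda^*<\lambda<K/2$. For all $\tau\ge1$ and $0<h\le1$,
\begin{equation}
f_{\tau+1}(h)<f\big(f_\tau(h)\big).
\label{below}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{transfer}(c), whp no node has more than $\ln N$ links. By (a), only $o(N)$ nodes are within distance $\tau$ of $B$, so the plots of $G$ and $G_B$ differ by $o(1)$. By (b), it suffices to prove convergence under $\PP(\cdot\mid\Lambda)$.

Given all levels, the outgoing links of different nodes are independent, subject to the conditions stated before (\ref{profile}). A given node of level $r+1$ is a sensitive input of a given node of level $r$ with probability $(c/N)/(1-q^{n_r})$. In the limit, a node of level $r$ therefore has independent Poisson numbers of inputs of each level $k$ and each kind. The mean for insensitive inputs is $v_k$. For sensitive inputs it is 0 if $k\le r$, $\omega_r$ if $k=r+1$, and $v_k$ if $k\ge r+2$.

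Revealing the inputs of finitely many nodes changes the remaining link probabilities of undiscovered nodes by factors $1+o(1)$, and the probability of meeting a node twice tends to zero. Hence the input neighbourhoods of depth $\tau$ of two random nodes converge to independent branching trees with these offspring laws. By Chebyshev's inequality, averages over nodes converge in probability to expectations on the tree.

On the tree, the values of different inputs of a node are independent of each other and of its bits $F_i(A)$. Let $d_r$ be the probability that a node of level $r$ is perturbed, which is the same for both copies. Let $H_r$ be the probability that it differs between them.

The number of perturbed inputs is Poisson with mean $p_r[d]$. The conditional mean of $(-1)^{F_i}$ is $1$ if there is no perturbed input or a single insensitive one. It is $-1$ for a single sensitive one, and 0 otherwise. This gives (\ref{drec}). The initial condition $d_r=h$ gives (\ref{modified}).

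Now let $A,A'$ be the sets of perturbed inputs in the two copies. The sizes of $A\setminus A'$, $A'\setminus A$ and $A\cap A'$ are independent Poisson variables with means $p_r[H]/2$, $p_r[H]/2$ and $p_r[d]-p_r[H]/2$. In the mean of $(-1)^{F_i(A)+F_i(A')}$, the case $A=A'$ contributes $e^{-p_r[H]}$. If $A\ne A'$ and either set has two or more elements, the contribution is zero. In the remaining cases the sets are disjoint, with sizes $(1,0)$, $(0,1)$ or $(1,1)$. These contribute $e^{-p_r[d]-p_r[H]/2}$ times $m_r[H]/2$, $m_r[H]/2$ and $m_r[H]^2/4$. This proves (\ref{hrec}). Differentiation gives (\ref{slopes}), and the inequalities for the slopes follow from $\kappa_r<c$.

For (\ref{below}) we need two properties of nonnegative, nonincreasing sequences $u$:
\begin{equation}
x_{r+1}[u]\le x_r[u],\qquad x_r[u]\le\kappa_r\bar u .
\label{order}
\end{equation}
The first holds because $x_r[u]-x_{r+1}[u]=\omega_ru_{r+1}-\theta_{r+1}u_{r+2}$ and $\omega_r-\theta_{r+1}=-\Delta_{r+1}>0$. For the second, let $r\ge1$. Replacing $u_1,\dots,u_r$ by $u_{r+1}$ gives $c\bar u\ge x_r[u]+(c-\kappa_r)u_{r+1}$. Since $u_{r+1}\ge x_r[u]/\kappa_r$, the claim follows.

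Write the recursions as $d_r(t+1)=g(x_r[d],c\bar d)$ and $H_r(t+1)=\gamma(x_r[H],c\bar H,p_r[d])$, where, with $p=z+x$ and $m=z-x$,
\[
2g(x,z)=1-e^{-p}(1+m),\qquad 2\gamma(x,z,\nu)=1-e^{-p}-e^{-\nu-p/2}(m+m^2/4).
\]
The derivatives are
\begin{equation}
\begin{aligned}
2\partial_xg&=e^{-p}(2+m),& 2\partial_x\gamma&=e^{-p}+e^{-\nu-p/2}(1+m+m^2/8),\\
2\partial_zg&=e^{-p}m,& 2\partial_z\gamma&=e^{-p}-e^{-\nu-p/2}(1-m^2/8).
\end{aligned}
\label{derivs}
\end{equation}
For $0\le x\le z$ they are all nonnegative, the last one provided that $p\le2\nu$. This condition holds along the recursion, since $H_r\le2d_r$. Also, $\gamma$ increases with $\nu$, strictly if $x<z$.

By induction, $d_r(t)$ and $H_r(t)$ are positive and nonincreasing in $r$, and $d_r(t)<1/2$ for $t\ge1$. At time $\tau\ge1$, (\ref{order}) therefore gives
\[
f_{\tau+1}(h)\le\sum_rw_r\,\gamma\big(\kappa_r\bar H,c\bar H,p_r[d]\big)
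<\sum_rw_r\,\gamma\Big(\kappa_r\bar H,c\bar H,\frac{c+\kappa_r}2\Big)=f(\bar H).\qedhere
\]
\end{proof}

The last line identifies two reasons why the two-step plots in \cite{fretter} fall below the iterated map. The difference between the copies accumulates on low levels, from which it spreads least. In addition, both copies move towards the fixed point, near which the functions are less sensitive.

\section{The basin of attraction}
\label{basin}

\subsection{States near the fixed point}

Theorem \ref{plots} concerns fixed times and neglects $o(N)$ nodes, so it cannot tell whether the fixed point is actually reached. We close this gap by using the sparseness of small subgraphs, in the spirit of the expansion arguments used for iterative decoding \cite{burshtein}.

\begin{theorem}\label{ball}
There is $\delta>0$, depending only on $K$ and $T$, such that whp an evolved network takes every state with at most $\delta N$ perturbed nodes to the fixed point.
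\end{theorem}

\begin{proof}
\emph{Sensitive paths are short.} Condition first on $\Lambda$, and let $\hat s_r$ be the fraction of nodes of level greater than $r$. Isolating the nodes of a sensitive path of length $r$ lowers $\LL$ by at least $r^2/2$. Thus (\ref{cost}) gives $\EE[\hat s_r\mid\Lambda]\le C^re^{-br^2/2}$.

For any $M>0$, this is at most $e^{-2Mr}$ for all $r\ge r_0(M)$. The probability that $\hat s_r>e^{-Mr}$ is then at most $e^{-Mr}$. It also tends to zero for each fixed $r\ge r_0$, because $\hat s_r\to s_r\le e^{-2Mr}$. By dominated convergence, whp $\hat s_r\le e^{-Mr}$ for all $r\ge r_0$. By Lemma \ref{transfer}(b), the same holds for $G_B$ given $\Omega$.

A sensitive path visits each level at most once, so $k$ such paths cover at most $kr+Ne^{-Mr}$ nodes. Take $r=\lceil M^{-1}\ln(N/k)\rceil$ and $M=2/\eta$. For each $\eta>0$ there is then $\delta_1>0$ such that whp
\begin{equation}
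\text{any $k$ sensitive paths of $G_B$ cover at most $\eta k\ln(N/k)$ nodes},\qquad 1\le k\le\delta_1N .
\label{cover}
\end{equation}
In particular, since $|B|$ is bounded in probability, every sensitive path or cycle of $G$ has $o(\ln N)$ nodes.

\emph{Small subgraphs are sparse.} Under $\PP$, the expected number of sets of $n$ nodes spanning at least $n+k$ links is at most
\[
\binom Nn\binom{n^2}{n+k}\Big(\frac KN\Big)^{n+k}\le(e^2K)^n\Big(\frac{eKn}N\Big)^k .
\]
Let $\eta_0=1/(4\ln(e^2K))$. If $n\le\eta_0k\ln(N/k)$ and $k\le\delta_0N$ with $\delta_0$ small enough, this is at most $(k/N)^{k/2}$. The sum over these $n$ and $k\ge1$ tends to zero. By Lemma \ref{transfer}(c), whp every subgraph $J$ of an evolved network satisfies
\begin{equation}
\|J\|\ge|J|+k\quad\Longrightarrow\quad |J|>\eta_0k\ln(N/k),\qquad 1\le k\le\delta_0N ,
\label{sparse}
\end{equation}
where $|J|$ is the number of nodes.

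\emph{Two consequences.} A descendant of a set $X$ is a node reached from $X$ by a sensitive path, possibly of length zero. Give each descendant outside $X$ a predecessor on a shortest such path. Following predecessors defines its chain back to $X$.

First, $G$ has no sensitive cycle. If it had one, flip a node on it. As long as no node has two perturbed inputs, the perturbation circulates and stays among the descendants of the cycle. It must disappear, so some node $i$ has two inputs that are descendants. Form the union of the cycle, the chains of these two inputs, and their links to $i$. This graph has $o(\ln N)$ nodes, each with an incoming link, and $i$ has at least two. This contradicts (\ref{sparse}) for $k=1$.

Second, for a small constant $\delta_2>0$, there are no sets $Y\subset X$ such that
\begin{equation}
1\le|Y|\le\delta_2N,\quad |X\setminus Y|\le|Y|/2,\quad\text{each node of $Y$ has two inputs descending from $X$}.
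\label{forbidden}
\end{equation}
To see this, form $J$ from $Y$, two such links into each of its nodes, and the chains of these inputs. Counting incoming links gives
\[
\|J\|-|J|\ge|Y|-|X\setminus Y|\ge k:=\lceil|Y|/2\rceil .
\]
The nodes of $J$ outside $B$ are covered by at most $6k+|B|$ sensitive paths of $G_B$. These end at nodes of $Y$, at the chosen inputs, or at predecessors of nodes of $B$. By (\ref{cover}) with $\eta=\eta_0/12$, we obtain $|J|\le\frac12\eta_0k\ln(N/k)+o(\ln N)$. Since $k\ln(N/k)\ge\ln N$, this contradicts (\ref{sparse}).

\emph{The dynamics.} Let $\delta=\delta_2/3$, and start from a perturbed set $X_0$ with $|X_0|\le\delta N$. List the nodes that ever have at least two perturbed inputs, in the order in which this first happens. A node perturbed at time $t\ge1$ either had at least two perturbed inputs at time $t-1$, or had a perturbed sensitive input. Thus each node in an initial segment $Y$ of the list has two inputs descending from $X_0\cup Y$. The list has fewer than $\lfloor\delta_2N\rfloor$ entries, since a segment of that length would satisfy (\ref{forbidden}).

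Now let $Y$ consist of the nodes that have at least two perturbed inputs at some time on the attractor reached. Trace any perturbed node backwards around this attractor. There is no sensitive cycle, so the node descends from $Y$. If $Y$ were nonempty, $X=Y$ would satisfy (\ref{forbidden}). Hence $Y$ is empty, and no node is perturbed on the attractor.
\end{proof}

\subsection{Random initial states}

\begin{theorem}\label{global}
The numbers $\bar d(t)$ of Theorem \ref{plots} decrease to a limit $D$, which has the following properties.
\begin{enumerate}
\item If $D=0$, the fraction of all $2^N$ states attracted by the fixed point tends to 1 in probability, and $f_\tau(h)\to0$ as $\tau\to\infty$.
\item If $D>0$, then $D\ge(4/c)e^{-cT}$, and $\inf_\tau f_\tau(h)>0$ for every $h>0$.
\item If $f^*(h)<h$ for $0<h\le1/2$, then $D=0$. This is the case whenever $K\le6$ and $\lambda^*\le1$.
\item If $K\ge14$, then $D\ge1/4$.
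\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{order}) and (\ref{derivs}), the map (\ref{drec}) preserves the componentwise order on nonnegative, nonincreasing sequences. Since $d(1)\le d(0)$, the sequences $d(t)$ decrease to a fixed point $d^*$, with mean $D$.

1. By Theorem \ref{plots} and Markov's inequality, the fraction of initial states with more than $\delta N$ perturbed nodes at time $t$ is whp at most $\bar d(t)/\delta+o(1)$. All other states reach the fixed point by Theorem \ref{ball}. Now let $t\to\infty$. The second claim follows from $f_\tau\le2\bar d(\tau)$.

2. Put $z=cD$, $y_r=v_rd_r^*$ and $U_r=z^2/4+\sum_{k\ge r}y_k$. From (\ref{derivs}) we have $g(x,z)\le z^2/4+x$. Since $v_r\omega_r\le(1+v_r)v_{r+1}$, the fixed point equation gives $y_r-y_{r+1}\le v_rU_{r+1}$. Summing twice yields
\[
U_r\le z^2/4+\sum_{k\ge r}kv_kU_{k+1}.
\]
The discrete Gronwall inequality now gives $z\le U_1\le(z^2/4)\prod_k(1+kv_k)\le(z^2/4)e^{cT}$. This is the bound on $D$.

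Next, let $p_r^*=p_r[d^*]\in[cD,c]$. Expansion for small $\epsilon$ gives, uniformly in $r$,
\[
\gamma\big(\epsilon x_r[d^*],\epsilon z,p_r^*\big)=\epsilon d_r^*+\frac\epsilon2\big(p_r^*-1+e^{-p_r^*}\big)+O(\epsilon^2).
\]
Choose $0<\epsilon\le h$ so small that this is at least $\epsilon d_r^*$ for all $r$. We have $H(0)\ge\epsilon d^*$ and $d(t)\ge d^*$. The monotonicity of $\gamma$ gives $H(t)\ge\epsilon d^*$ by induction, so that $f_\tau(h)\ge\epsilon D$.

3. By (\ref{order}), $D\le\sum_rw_rg(\kappa_rD,cD)=f^*(D)$, which proves the first claim. The function $g$ is concave in $x$ for $x\le z$. For $c\le3$ and $\lambda^*\le1$, Jensen's inequality and monotonicity give
\[
f^*(h)\le g(\lambda^*h,ch)\le g(h,3h)=\tfrac12\big[1-e^{-4h}(1+2h)\big]<h .
\]
The last step is clear for $h=1/2$, and follows from $\ln[(1+2h)/(1-2h)]>4h$ for $0<h<1/2$.

4. If $c\ge7$ and $\bar d(t)\ge1/4$, then $\bar d(t+1)\ge g(0,7/4)>1/4$, because $e^{7/4}>11/2$.
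\end{proof}

For every $T$, the order parameter $D$ thus vanishes at $K=2$, is positive at $K=14$, and cannot take small positive values in between. It must jump, whereas the transition in RBNs is continuous. Since there are no sensitive cycles, activity can only be sustained by nodes with several perturbed inputs. The first-order transition of the double excitatory model in \cite{marcus} has a similar origin.

\subsection{Features of all three phases}

\begin{theorem}\label{three}
For fixed $T$, the slope $\lambda^*$ is a continuous, strictly increasing function of $K$. For every $T\ge2$ there are $K_1\in(2,6)$ and $K_2>K_1$ such that:
\begin{enumerate}
\item for $2\le K<K_2$, the fixed point whp attracts a fraction $1-o(1)$ of all states;
\item $\lambda>\lambda^*=1$ at $K=K_1$, and $\lambda>\lambda^*>1$ for $K>K_1$.
\end{enumerate}
For $T=2$ and large $K$, we have $\lambda^*=7K/40+O(1)$.
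\end{theorem}

\begin{proof}
For a fixed distribution $w$ with finite $\Phi$, the function $\Psi(w,c)=c+\Phi(w)$ equals $s_1\ln c+E(c)$ plus a term independent of $c$, where
\[
E(c)=c\sum_rw_rs_{r+1}+\sum_rw_{r+1}\ln\frac{e^{cw_r}-1}{cw_r}.
\]
The function $\ln[(e^y-1)/y]=\ln\int_0^1e^{yt}\,dt$ is convex, with slope between $1/2$ and 1 for $y\ge0$. Thus $E$ is convex, with $E'\ge w_1s_1/2$. For $s_1>0$ it follows that $\Psi$ is strictly convex in $\ln c$. At the maximizer, (\ref{abbr}) and (\ref{slopes}) give
\begin{equation}
\lambda^*=c\,\partial_c\Psi=s_1+cE'(c)=\frac c2\Big(1-\sum_rw_r^2\Big)+\sum_rw_{r+1}\frac{v_r}{e^{v_r}-1}.
\label{lstar}
\end{equation}
If $w,w'$ are the maximizers for $c<c'$, then
\[
\lambda^*(c)\ln\frac{c'}c<\Psi(w,c')-\Psi(w,c)\le\Psi(w',c')-\Psi(w',c)<\lambda^*(c')\ln\frac{c'}c ,
\]
which proves monotonicity. The derivative $\partial_c\Psi$ is bounded uniformly in $w$. By compactness, upper semicontinuity and uniqueness, the maximizer therefore depends continuously on $c$ in $\ell^1$. By (\ref{lstar}), so does $\lambda^*$.

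At $c=1$ we have $\lambda^*<1$ by Theorem \ref{plots}. Let $T\ge2$, and suppose that $\lambda^*\le1$ at $c=3$. Then $\frac32w_1s_1\le3E'(3)\le1-s_1=w_1$, so $s_1\le2/3$. By convexity,
\[
\Psi(w,3)-\Psi(w,1)\le s_1\ln3+\tfrac23(1-s_1)\le\tfrac23\ln3+\tfrac29<1 .
\]
Also $\Psi(w,1)\le1$, because the maximum of $\Phi$ is the exponential rate of a probability. Thus $\max\Phi<-1$ at $c=3$.

However, $u=(4,3,2,1,0,\dots)/10$ has mean 2. At $c=3$ its three terms in (\ref{Phi}) are $-1.95$, an entropy greater than $1.27$, and
\[
0.3\ln(1-e^{-1.2})+0.2\ln(1-e^{-0.9})+0.1\ln(1-e^{-0.6})>-0.30 .
\]
So $\Phi(u)>-0.98$, a contradiction. Hence $\lambda^*=1$ at a unique $K_1\in(2,6)$, and Theorem \ref{plots} gives statement 2.

By Theorem \ref{global}, $D=0$ for $K\le K_1$. At $K_1$ there is thus a time $t$ with $\bar d(t)<(4/c)e^{-cT}$. For fixed $t$, $\bar d(t)$ is continuous in $c$, by induction in (\ref{drec}) and dominated convergence. The inequality therefore persists up to some $K_2>K_1$. By the second part of Theorem \ref{global}, it forces $D=0$. This proves statement 1.

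Finally, let $T=2$. Since $u_r\ge(5-r)/10$, we have $\sum_rw_r^2\ge2\sum_rw_ru_r-\sum_ru_r^2\ge3/10$. The entropy is bounded on $\mathcal W_2$, so $\Phi(w)\ge\Phi(u)$ gives $\sum_rw_r^2\le3/10+O(1/c)$. Equation (\ref{lstar}) now yields $\lambda^*=7c/20+O(1)$.
\end{proof}

Conversely, a small slope at the attractor does not imply order elsewhere. Equation (\ref{lstar}) gives $\lambda^*\le(1+c)s_1\le(1+c)(T-1)$. For $K=14$ and $T$ close to 1, this slope is arbitrarily small, and yet $D\ge1/4$.

\section{Conclusion}

We have solved the stationary ensemble of Boolean networks selected for fast recovery of a fixed point. The combination of chaotic, critical and frozen features reported in \cite{fretter} persists in the limit of large networks, including for the threshold $T=2$ used there. So does the deviation of the two-step plot from the iterated map. The solution also shows that a slope of 1 at the attractor does not mark a phase transition. The slope passes through 1 while the fixed point continues to attract almost all states, and chaos sets in discontinuously at a larger connectivity.

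Prescribing the fixed point is no restriction when $D=0$. One may instead demand that a given initial state lead to some fixed point that meets the criterion. After that fixed point is relabelled as zero, the ensemble is $\PP(\cdot\mid\Omega)$ weighted by the size of the basin. By Theorem \ref{global}, the two distributions then differ by $o(1)$ in total variation.

Our setting differs from the simulations in two respects: it excludes longer attractors, and its mutations propose Poisson numbers of inputs. We therefore do not claim quantitative agreement with the simulated curves. We have also not estimated the time that the walk needs to become stationary, or proved that $D$ leaves zero only once as $K$ grows. For $D>0$, the persistence of damage is established with $N\to\infty$ taken before $\tau\to\infty$, and the size of the basin in that regime remains open.

\end{document}
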